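\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Lop}{\mathrm{L}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\Ld}{\widehat{L}_{\mathrm{d},j}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Operator-Like Wavelet Bases of $L_2(\mathbb{R}^d)$ by Direct Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wavelets can be designed to imitate a Fourier multiplier operator. Khalidov, Unser, and Ward proved that such wavelets yield a Riesz basis of $L_2(\R^d)$ when the operator is spline admissible and its symbol grows like a power of the frequency. We give a short, self-contained proof under the same hypotheses by writing down the inverse of the wavelet synthesis map. The argument needs only Plancherel's theorem, Fourier series, and the Cauchy--Schwarz inequality. It also recovers their criterion for stability at a single scale, gives explicit Riesz bounds, and determines exactly at which scales the basis may begin.

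\medskip\noindent
{\bf MSC classes:} 42C40, 42B15
\end{abstract}

\section{Introduction}

A classical way to obtain a wavelet is to differentiate an interpolating spline. Chui and Wang did this for cardinal polynomial splines \cite{CW}, and Micchelli, Rabut, and Utreras did it for elliptic splines in several variables \cite{MRU}. Khalidov, Unser, and Ward \cite{KUW} replaced the derivative by a general Fourier multiplier operator $\Lop$. Their wavelet is $\psi_{j+1}=\Lop^*\phi_j$, where $\phi_j$ is the interpolating $\Lop^*\Lop$-spline on a lattice $\Lambda_j$, and it is translated to the points of $\Lambda_j$ outside the next coarser lattice $\Lambda_{j+1}$. Their main result \cite[Theorem 3]{KUW} says that the normalized wavelets of all fine scales, together with one layer of B-splines, form a Riesz basis of $L_2(\R^d)$.

The proof in \cite{KUW}, which is the only one we know in this generality, treats orthogonality, stability, completeness, and density by four separate arguments. The last three rest on the theory of shift-invariant spaces \cite{BDR,RS}. We obtain all four from a formula for the coefficients. Since $\phi_j$ equals $1$ at the origin and $0$ on the rest of $\Lambda_j$, one has formally
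\[
f=\sum_{\beta\in\Lambda_j}c[\beta]\,\psi_{j+1}(\cdot-\beta)
\quad\Longrightarrow\quad
c[\beta]=\big((\Lop^*)^{-1}f\big)(\beta).
\]
The right-hand side may be undefined, because the symbol of $\Lop$ is allowed to vanish. Its Fourier-domain counterpart $T_jf$, however, makes sense for every $f\in L_2(\R^d)$. The kernel of $T_j$ turns out to be the orthogonal complement of the spline space, and on the wavelet space $T_j$ inverts the synthesis map. One inequality then shows both that every element of the wavelet space has an expansion and that the expansion is stable.

Section \ref{sec:prelim} recalls the setting of \cite{KUW}. Section \ref{sec:mra} introduces $T_j$ and uses it to decompose $L_2(\R^d)$. The Riesz basis theorems are proved in Section \ref{sec:wave}. Section \ref{sec:disc} compares the argument with earlier work and ends with the exact range of starting scales and some examples.

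\section{Preliminaries}\label{sec:prelim}

We write $\widehat f(\omega)=\int f(x)e^{-ix\cdot\omega}\,\mathrm{d}x$ for the Fourier transform, $g^\vee$ for its inverse, $z^*$ for the complex conjugate, and $\|\cdot\|$ for the norm of $L_2(\R^d)$. A family $\{f_n\}$ is a Riesz basis of a closed subspace, with bounds $0<A\le B<\infty$, if its span is dense in that subspace and
\[
A\sum_n|c_n|^2\le\Big\|\sum_n c_nf_n\Big\|^2\le B\sum_n|c_n|^2
\]
for all finitely supported $c$.

Throughout, $\D=a\mathbf{R}$ is an integer matrix with $a>1$ and $\mathbf{R}$ orthogonal, and $N:=|\det\D|=a^d$. For $j\in\Z$, let
\[
\Lambda_j:=\D^j\Z^d,\qquad
\Gamma_j:=2\pi(\D^T)^{-j}\Z^d,\qquad
\Omega_j:=(\D^T)^{-j}[-\pi,\pi)^d .
\]
Thus $\Gamma_j$ is the lattice dual to $\Lambda_j$, and $\Omega_j$ is a fundamental domain for $\Gamma_j$. The lattice $\Gamma_j$ has index $N$ in $\Gamma_{j+1}$. We fix a set $E_j$ of coset representatives with $0\in E_j$.

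\begin{definition}[\cite{KUW}]\label{def:adm}
A Fourier multiplier operator $\Lop$ with symbol $\Lh$ and the matrix $\D$ are a spline-admissible pair of order $r>d/2$ if:
\begin{enumerate}
\item $\Lh=u/v$ for continuous functions $u,v$ whose zero sets are disjoint and have measure zero;
\item $|\omega|^{2r}\le C_\Lop\,(1+|\Lh(\omega)|^2)$ for some constant $C_\Lop$;
\item for each $j$ there is a $\Gamma_j$-periodic function $\Ld$, given by an absolutely convergent Fourier series, such that $\widehat\varphi_j:=\Ld/\Lh$ satisfies
\[
0<A_j\le\sum_{\gamma\in\Gamma_j}|\widehat\varphi_j(\omega+\gamma)|^2\le B_j<\infty\quad\text{a.e.}
\]
\end{enumerate}
\end{definition}

We fix such a pair. The spline space $V_j$ is the closed span of the generalized B-splines $\varphi_j(\cdot-\beta)$, $\beta\in\Lambda_j$.

All of our computations are expressed through the periodization and the mean value
\[
P_jh:=N^{-j}\sum_{\gamma\in\Gamma_j}h(\cdot+\gamma),
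\qquad
M_j(g):=\frac1{|\Omega_j|}\int_{\Omega_j}g .
\]
A $\Gamma_j$-periodic factor can be pulled out of $P_j$. The translates of $\Omega_j$ tile $\R^d$, so $M_j(P_jh)=(2\pi)^{-d}\int h$ whenever $h$ is nonnegative or integrable. Plancherel's theorem therefore takes the form
\begin{equation}\label{eq:planch}
\langle f,h\rangle=M_j\big(P_j(\widehat f\,\widehat h^*)\big),\qquad f,h\in L_2(\R^d).
\end{equation}
The exponentials $e_\beta(\omega):=e^{-i\beta\cdot\omega}$, $\beta\in\Lambda_j$, are an orthonormal basis of the Hilbert space of $\Gamma_j$-periodic functions with squared norm $M_j(|g|^2)$. For a finite sum $g=\sum c[\beta]e_\beta$, formula \eqref{eq:planch} gives
\[
\Big\|\sum_\beta c[\beta]\varphi_j(\cdot-\beta)\Big\|^2=M_j\big(|g|^2P_j|\widehat\varphi_j|^2\big).
\]
By Condition 3, the B-splines are thus a Riesz basis of $V_j$.

The operator enters our estimates through the $\Gamma_j$-periodic function
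\[
\sigma_j:=P_j\big(|\Lh|^{-2}\big).
\]
Condition 3 reads $A_j\le N^j|\Ld|^2\sigma_j\le B_j$, and $\Ld$ is bounded. Hence
\begin{equation}\label{eq:sigma}
\Ld\ne0\ \text{ a.e.},\qquad \sigma_j<\infty\ \text{ a.e.},\qquad \operatorname{ess\,inf}\sigma_j>0 .
\end{equation}
In this notation, the interpolant $\phi_j$ and the wavelet $\psi_{j+1}=\Lop^*\phi_j$ of \cite{KUW} are given by
\[
\widehat\phi_j=\frac{1}{|\Lh|^{2}\sigma_j},\qquad
\widehat\psi_{j+1}=\frac1{\Lh\,\sigma_j}.
\]
The wavelet lies in $L_2(\R^d)$ because $P_j|\widehat\psi_{j+1}|^2=1/\sigma_j$ is essentially bounded.

\section{Multiresolution Analysis}\label{sec:mra}

By Poisson summation, the samples of $(\Lop^*)^{-1}f$ on $\Lambda_j$ should be the Fourier coefficients of a periodization. We take that periodization as our definition, so that no samples need to exist.

\begin{definition}
For $f\in L_2(\R^d)$, let $T_jf:=P_j(\widehat f/\Lh^*)$.
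\end{definition}

The series converges absolutely almost everywhere, since the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
|T_jf|^2\le\big(P_j|\widehat f/\Lh|\big)^2\le\sigma_j\,P_j|\widehat f|^2<\infty\quad\text{a.e.}
\end{equation}
Splitting $\Gamma_{j+1}$ into cosets of $\Gamma_j$, we obtain the two-scale relation
\begin{equation}\label{eq:two}
T_{j+1}f=\frac1N\sum_{\eta\in E_j}(T_jf)(\cdot+\eta).
\end{equation}

\begin{lemma}\label{lem:ker}
The kernel of $T_j$ is $V_j^\perp$. Moreover, $\psi_{j+1}(\cdot-\beta)\in V_j$ for every $\beta\in\Lambda_j$.
\end{lemma}
\begin{proof}
Let $h$ be either $\varphi_j$ or $\psi_{j+1}$. In both cases $\widehat h=b/\Lh$, where $b$ is $\Gamma_j$-periodic and, by \eqref{eq:sigma}, nonzero almost everywhere. By \eqref{eq:planch}, the numbers $\langle f,h(\cdot-\beta)\rangle$, $\beta\in\Lambda_j$, are the Fourier coefficients of
\[
P_j(\widehat f\,\widehat h^*)=b^*\,T_jf\in L_1(\Omega_j).
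\]
They all vanish if and only if $T_jf=0$. So the shifts of $\varphi_j$ and the shifts of $\psi_{j+1}$ both have $\ker T_j$ as their orthogonal complement. In particular, they have the same closed span.
\end{proof}

\begin{proposition}\label{prop:mra}
For every $j$ we have $V_{j+1}\subseteq V_j$. If $W_{j+1}$ denotes the orthogonal complement of $V_{j+1}$ in $V_j$, then for every $j_0\in\Z$
\begin{equation}\label{eq:decomp}
L_2(\R^d)=V_{j_0+1}\oplus\bigoplus_{j\le j_0}W_{j+1}.
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{eq:two}, $\ker T_j\subseteq\ker T_{j+1}$, which gives the inclusion. If $f$ is orthogonal to the right-hand side of \eqref{eq:decomp}, then $f\perp V_j$, and so $T_jf=0$, for all $j\le j_0$. Thus, for almost every $\omega$ and all such $j$,
\[
|\widehat f/\Lh|(\omega)\le\sum_{\gamma\in\Gamma_j\setminus\{0\}}|\widehat f/\Lh|(\omega+\gamma)
\le\sum_{\gamma\in\Gamma_{j_0},\ |\gamma|\ge2\pi a^{-j}}|\widehat f/\Lh|(\omega+\gamma).
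\]
The last sum is a tail of a series that converges by \eqref{eq:cs}. Letting $j\to-\infty$ gives $f=0$.
\end{proof}

\section{Operator-Like Wavelets and Riesz Bases}\label{sec:wave}

We now turn to the wavelets of one scale,
\[
\Psi_{j+1}:=\{\psi_{j+1}(\cdot-\beta)\}_{\beta\in\Lambda_j\setminus\Lambda_{j+1}} .
\]
Their coefficient sequences correspond to the Hilbert space $H_j$ with orthonormal basis $\{e_\beta\}_{\beta\in\Lambda_j\setminus\Lambda_{j+1}}$. For $\beta\in\Lambda_j$, the character sum $\sum_{\eta\in E_j}e_\beta(\eta)$ equals $N$ if $\beta\in\Lambda_{j+1}$ and $0$ otherwise. Hence $H_j$ consists exactly of the $\Gamma_j$-periodic functions $g$ with $M_j(|g|^2)<\infty$ and
\begin{equation}\label{eq:zero}
\sum_{\eta\in E_j}g(\cdot+\eta)=0\quad\text{a.e.}
\end{equation}

Define the synthesis map on $H_j$ by $S_jg:=(g\,\widehat\psi_{j+1})^\vee$, so that $S_je_\beta=\psi_{j+1}(\cdot-\beta)$. Pulling the periodic factor $g/\sigma_j$ out of $P_j$, we find
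\begin{equation}\label{eq:synth}
\|S_jg\|^2=M_j\big(|g|^2/\sigma_j\big),\qquad T_jS_jg=g .
\end{equation}
The first identity and \eqref{eq:sigma} show that $S_j$ is bounded, so by Lemma \ref{lem:ker} its range lies in $V_j$. The second, combined with \eqref{eq:two} and \eqref{eq:zero}, gives $T_{j+1}S_jg=0$. Therefore $S_j$ maps $H_j$ into $W_{j+1}$. The next proposition gives a condition under which it is an isomorphism with inverse $T_j$.

\begin{proposition}\label{prop:inv}
Let $0<s,t<\infty$. Suppose that, for almost every $\omega$, we have $\sigma_j(\omega)\ge s$, and $\sigma_j(\omega+\eta)\le t$ for all but at most one $\eta\in E_j$. Then $\Psi_{j+1}$ is a Riesz basis of $W_{j+1}$ with bounds $1/(Nt)$ and $1/s$.
\end{proposition}
\begin{proof}
Let $f\in W_{j+1}$ and put $g:=T_jf$. Since $T_{j+1}f=0$, the function $g$ satisfies \eqref{eq:zero}. Given $\omega$, choose $\eta_0\in E_j$ such that $\sigma_j(\omega+\eta)\le t$ for $\eta\ne\eta_0$. The value $g(\omega+\eta_0)$ is minus the sum of the other $N-1$ values, so
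$|g(\omega+\eta_0)|^2\le(N-1)\sum_{\eta\ne\eta_0}|g(\omega+\eta)|^2$.
Together with \eqref{eq:cs}, this gives
\[
\sum_{\eta\in E_j}|g(\omega+\eta)|^2
\le N\sum_{\eta\ne\eta_0}|g(\omega+\eta)|^2
\le Nt\sum_{\eta\in E_j}\big(P_j|\widehat f|^2\big)(\omega+\eta)
\]
for almost every $\omega$. Taking the mean of the two outer expressions yields
\begin{equation}\label{eq:key}
M_j(|g|^2)\le Nt\,\|f\|^2 .
\end{equation}
In particular, $g\in H_j$. The function $f-S_jg$ lies in $V_j$, and by \eqref{eq:synth} it also lies in $\ker T_j=V_j^\perp$. Thus $f=S_jg$, and $S_j\colon H_j\to W_{j+1}$ is a bijection with inverse $T_j$. The lower Riesz bound is \eqref{eq:key}, and the upper bound follows from \eqref{eq:synth}.
\end{proof}

Both basis theorems of \cite{KUW} follow from this proposition, independently of each other. We begin with the criterion for a single scale \cite[Theorem 2]{KUW}. Let $\mathcal N$ be the zero set of $\Lh$.

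\begin{theorem}\label{th:one}
The family $\Psi_{j+1}$ is a Riesz basis of $W_{j+1}$ if and only if no two points of $\mathcal N$ differ by an element of $\Gamma_{j+1}\setminus\Gamma_j$. When this condition fails, $\Psi_{j+1}$ has no positive lower Riesz bound.
\end{theorem}
\begin{proof}
By Conditions 1 and 2 of Definition \ref{def:adm}, $|\Lh|^{-2}$ is a continuous map into $[0,\infty]$ and is $O(|\omega|^{-2r})$ at infinity. Since $2r>d$, the function $\sigma_j$ is also a continuous map into $[0,\infty]$, and it is infinite exactly on $\mathcal N+\Gamma_j$.

If the condition holds, then for each $\omega$ at most one of the values $\sigma_j(\omega+\eta)$, $\eta\in E_j$, is infinite. The second largest of them is then a finite, continuous, periodic function of $\omega$, and so it is bounded. In view of \eqref{eq:sigma}, Proposition \ref{prop:inv} applies.

Conversely, suppose that $p,p+\eta\in\mathcal N$ with $\eta\in\Gamma_{j+1}\setminus\Gamma_j$. Let $\chi$ be the indicator function of the $\epsilon$-neighborhood of $p+\Gamma_j$, and let $g:=\chi-\chi(\cdot-\eta)$. This function satisfies \eqref{eq:zero} and is nonzero for small $\epsilon$. The supremum of $1/\sigma_j$ on its support tends to $0$ with $\epsilon$. By \eqref{eq:synth}, so does $\|S_jg\|^2/M_j(|g|^2)$.
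\end{proof}

We come to the main theorem \cite[Theorem 3]{KUW}, which we state with an explicit choice of $j_0$.

\begin{theorem}\label{th:main}
Let $\Lop$ and $\D$ be a spline-admissible pair of order $r$, and assume that there are $\omega_0,C_1,C_2>0$ with
\begin{equation}\label{eq:growth}
C_1|\omega|^r\le|\Lh(\omega)|\le C_2|\omega|^r\qquad\text{for }|\omega|\ge\omega_0 .
\end{equation}
Then, for every integer $j_0$ with $\omega_0\le\pi a^{-j_0-1}$, the family
\begin{equation}\label{eq:basis}
\{\varphi_{j_0+1}(\cdot-\beta)\}_{\beta\in\Lambda_{j_0+1}}
\ \cup\ \bigcup_{j\le j_0}
\big\{N^{(r/d-1/2)j}\,\psi_{j+1}(\cdot-\beta)\big\}_{\beta\in\Lambda_j\setminus\Lambda_{j+1}}
\end{equation}
is a Riesz basis of $L_2(\R^d)$.
\end{theorem}
\begin{proof}
Fix $j\le j_0$. We check the hypotheses of Proposition \ref{prop:inv} with $s=s_0a^{(2r-d)j}$ and $t=t_0a^{(2r-d)j}$, where
\[
s_0:=C_2^{-2}\big((2+\sqrt d)\pi\big)^{-2r},\qquad
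t_0:=C_1^{-2}\Big(\frac a\pi\Big)^{2r}\sum_{k\in\Z^d\setminus\{0\}}|k|_\infty^{-2r}<\infty .
\]

For the lower bound on $\sigma_j$, we may assume by periodicity that $\omega\in\Omega_j$. The point $\gamma=2\pi(\D^T)^{-j}(1,0,\dots,0)^T$ satisfies
\[
\omega_0\le\pi a^{-j}\le|\omega+\gamma|\le(2+\sqrt d)\pi a^{-j}.
\]
This single term gives $\sigma_j(\omega)\ge a^{-dj}|\Lh(\omega+\gamma)|^{-2}\ge s$.

For the upper bound, we may assume that $\omega\in\Omega_{j+1}$, because translating $\omega$ by an element of $\Gamma_{j+1}$ only permutes the values $\sigma_j(\omega+\eta)$. Every nonzero point $\gamma=2\pi(\D^T)^{-j-1}k$ of $\Gamma_{j+1}$ then satisfies
\[
|\omega+\gamma|\ge\pi a^{-j-1}|k|_\infty\ge\omega_0 .
\]
If $\eta\in E_j\setminus\{0\}$, then $\eta+\Gamma_j\subseteq\Gamma_{j+1}\setminus\{0\}$, and hence
\[
\sigma_j(\omega+\eta)\le a^{-dj}\sum_{\gamma\in\Gamma_{j+1}\setminus\{0\}}|\Lh(\omega+\gamma)|^{-2}\le t .
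\]

The square of the normalizing factor in \eqref{eq:basis} is $a^{(2r-d)j}$. The normalized wavelets are therefore a Riesz basis of $W_{j+1}$ with bounds $1/(Nt_0)$ and $1/s_0$, which do not depend on $j$. The B-splines are a Riesz basis of $V_{j_0+1}$, and the theorem follows from the orthogonal decomposition \eqref{eq:decomp}.
\end{proof}

The proof uses Condition 3 of Definition \ref{def:adm} only for $j\le j_0+1$. It therefore also covers operators whose B-splines are available only at fine scales.

\section{Discussion and Examples}\label{sec:disc}

\subsection{Connection to previous proofs}

The construction and the two theorems above are due to Khalidov, Unser, and Ward. One observation in our proof is also theirs: a vector whose entries sum to zero is controlled by all but one of its entries. It appears, with an unspecified constant, in the eigenvalue estimate of \cite[Lemma 1]{KUW}. There it is applied to coefficients of wavelet sums, so it gives stability only. We apply it to $T_jf$ for an arbitrary $f\in W_{j+1}$, before $f$ is known to have an expansion, and so it gives completeness as well.

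This change, together with Lemma \ref{lem:ker}, removes the following parts of the original proof.
\begin{enumerate}
\item The Gramian of $N-1$ generators, its factorization through the discrete Fourier matrix, and the fiberization theorem of \cite{RS} are replaced by \eqref{eq:synth} and \eqref{eq:key}.
\item Completeness in $W_{j+1}$ was obtained by counting generators with \cite[Theorem 2.26]{BDR}. Here it is the identity $f=S_jT_jf$.
\item Orthogonality between scales was a separate computation, and density was taken from \cite[Theorem 4.3]{BDR}. Here both are read off from $\ker T_j=V_j^\perp$.
\item The spline admissibility of $\Lop^*\Lop$ is not needed. The case analysis and the two estimates for sums over scattered points reduce to one term of $\sigma_j$ and the series $\sum|k|_\infty^{-2r}$.
\end{enumerate}

The other ingredients also have precedents. Testing orthogonality to a family of shifts by periodization, as in Lemma \ref{lem:ker}, is the standard bracket-product computation \cite{BDR}. The view of wavelets as derivatives of splines that vanish on the coarse lattice goes back to \cite{CW,MRU}; see \cite{CWJS} for scattered points and \cite{BR} for later work on homogeneous elliptic symbols. Deriving a stable multiscale decomposition from nested families of measurements is also the principle behind the operator-adapted wavelets of \cite{OS,SSO}. Those works start from an invertible operator, whereas the symbol here may vanish.

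\subsection{The coarsest scale}

Combining the two theorems identifies every permissible value of $j_0$.

\begin{proposition}\label{prop:j0}
Assume \eqref{eq:growth}, and let $j_0$ be any integer. The family \eqref{eq:basis} is a Riesz basis of $L_2(\R^d)$ if and only if no two distinct zeros of $\Lh$ are congruent modulo $\Gamma_{j_0+1}$.
\end{proposition}
\begin{proof}
We have $\Gamma_{j_0+1}\setminus\{0\}=\bigcup_{j\le j_0}(\Gamma_{j+1}\setminus\Gamma_j)$, so the condition says that the criterion of Theorem \ref{th:one} holds for every $j\le j_0$. If it fails, a subfamily of \eqref{eq:basis} has no lower Riesz bound. If it holds, each $\Psi_{j+1}$ with $j\le j_0$ is a Riesz basis of $W_{j+1}$. The proof of Theorem \ref{th:main} gives common bounds, after normalization, for all but finitely many of these scales, and \eqref{eq:decomp} completes the argument.
\end{proof}

\subsection{Mat\'ern, Laplace, and oscillator examples}

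The Mat\'ern symbol $(1+|\omega|^2)^{\nu/2}$ with $\nu>d/2$ and the iterated Laplace symbol $|\omega|^{2m}$ with $m>d/4$, both treated in \cite{KUW}, have at most one zero. For these examples every $j_0$ is permissible.

For an example with a restriction, let $d=1$, let $\D=a\ge2$ be an integer, and take $\Lh(\omega)=\omega^2-b^2$ with $b=\pi/a$. Put
\[
\Ld(\omega):=\prod_z\big(e^{ia^j\omega}-z\big),
\]
where $z$ runs over the distinct elements of $\{e^{ia^jb},e^{-ia^jb}\}$. The zeros of $\Ld$ are simple and lie exactly on $\pm b+\Gamma_j$. Hence $\widehat\varphi_j$ is continuous, is $O(\omega^{-2})$ at infinity, and does not vanish identically on any coset of $\Gamma_j$. The pair is therefore spline admissible of order $2$, and \eqref{eq:growth} holds for every $\omega_0>\pi/a$.

The two zeros of $\Lh$ differ by $2\pi/a$. By Proposition \ref{prop:j0}, the family \eqref{eq:basis} is a Riesz basis exactly when $j_0\le-1$. The failure at $j_0=0$ shows that the constant $\pi$ in the condition $\omega_0\le\pi a^{-j_0-1}$ cannot be increased. It also shows that the particular choice $\omega_0<(\pi/4)a^{-j_0}$, made in the proof in \cite{KUW}, has to be tightened when $a\ge5$. The theorem stated there asserts only that some $j_0$ exists, and it is unaffected.

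\end{document}
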